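\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\title{Non-Ramsey configurations versus lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Wu conjectured that a finite set $X$ is Ramsey exactly when, for every $m$, each red-blue coloring of a Euclidean space of large enough dimension has a red copy of $X$ or $m$ blue collinear points with consecutive distance one. Conlon and F\"uhrer proved this for non-spherical $X$. That would have sufficed had every spherical set been Ramsey, but spherical non-Ramsey sets have since been found. We prove the conjecture in full, using the recent algebraic classification of Ramsey sets. Moreover, the length of the line can be chosen in terms of the number of points alone: $m=(8s)^{64s^3}$ works for every non-Ramsey set with $s$ points. We also show that $m$ must grow at least linearly in $s$.
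\end{abstract}

\section{Introduction}
\subsection{Background}
A finite set $X$ is \emph{Ramsey} if for every $r$ there is an $n$ such that each $r$-coloring of $\E^n$ contains a monochromatic congruent copy of $X$. This notion is due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus~\cite{EGMRSS}. They proved that Cartesian products of Ramsey sets are Ramsey, and that every Ramsey set is \emph{spherical}, that is, contained in a sphere. Simplices~\cite{FR} and regular polygons~\cite{Kriz} are Ramsey, and it was long conjectured that all spherical sets are. In 2026, P\'alv\"olgyi~\cite{Pal} found seven concyclic points that are not Ramsey, and a preprint of OpenAI~\cite{OAI} characterized the Ramsey sets by a tensor condition over the field generated by their coordinates.

The definition involves every number of colors, and one may ask whether two colors already capture it. Write $\E^n\to(X,K)$ if every red-blue coloring of $\E^n$ contains a red copy of $X$ or a blue copy of $K$. Let $\ell_m$ denote $m$ collinear points with consecutive distance one. The main earlier results are the following.

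\begin{theorem}\label{thm:known}
Let $X$ be a finite configuration.
\begin{itemize}
\item[\textup{(1)}] \textup{(Conlon and Fox~\cite{CFox})} $X$ is Ramsey if and only if for every finite $K$ there is an $n$ with $\E^n\to(X,K)$.
\item[\textup{(2)}] \textup{(Conlon and Wu~\cite{CW})} There is an $m$ such that $\E^n\nrightarrow(\ell_3,\ell_m)$ for all $n$.
\item[\textup{(3)}] \textup{(Conlon and F\"uhrer~\cite{CFu})} If $X$ is not spherical, then there is an $m=m(X)$ such that $\E^n\nrightarrow(X,\ell_m)$ for all $n$.
\end{itemize}
\end{theorem}

The value $m=10^{50}$ in (2) was lowered to $1177$ by F\"uhrer and T\'oth~\cite{FT} and to $20$ by Currier, Moore and Yip~\cite{CMY}. Conlon and Wu proposed that lines are the only test sets needed in (1).

\begin{conj}[\cite{CW}]\label{conj:CW}
A finite set $X$ is Ramsey if and only if for every $m$ there is an $n$ with $\E^n\to(X,\ell_m)$.
\end{conj}

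Theorem~\ref{thm:known}~(3) leaves open exactly the spherical non-Ramsey sets, and these need a different kind of coloring. In (2) and (3), the color of a point depends only on its distance from the origin. If such a coloring has no blue $\ell_m$, then it has red spheres of arbitrarily large radius. In high dimension, it therefore has a red copy of every spherical set.

\subsection{Our contributions}
We first fix notation. A \emph{copy} is always a congruent copy, $|\bs x|$ is the Euclidean norm, and $[m]=\{1,\ldots,m\}$. We write $\E^n\overset{r}{\to}X$ if each $r$-coloring of $\E^n$ has a monochromatic copy of $X$. Let $\T=\R/\Z$ and $e(z)=\exp(2\pi \mathrm{i}z)$. For $z$ in $\R$ or $\T$, let $\|z\|$ be the distance from $z$ to the integers. For a vector $\bs z$, put $\|\bs z\|=\max_j\|z_j\|$.

Our main result covers all non-Ramsey sets, with a bound that does not depend on their shape or scale.

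\begin{theorem}\label{thm:main}
Let $X$ be a non-Ramsey set with $s$ points, and let $m\ge(8s)^{64s^3}$. Then for every $n$,
\[
\E^n\nrightarrow(X,\ell_m).
\]
\end{theorem}

This proves Conjecture~\ref{conj:CW}, and it shows that one value of $m$ decides the Ramsey property.

\begin{cor}\label{cor:main}
For a set $X$ with $s$ points, the following are equivalent.
\begin{itemize}
\item[\textup{(1)}] $X$ is Ramsey.
\item[\textup{(2)}] For every $m$ there is an $n$ with $\E^n\to(X,\ell_m)$.
\item[\textup{(3)}] For $m=(8s)^{64s^3}$ there is an $n$ with $\E^n\to(X,\ell_m)$.
\end{itemize}
\end{cor}

\begin{rmk}
Theorem~\ref{thm:main} improves Theorem~\ref{thm:known}~(3) in two ways. It includes spherical sets, such as the heptagon of~\cite{Pal}. It also bounds $m$ in terms of $|X|$ alone, which to our knowledge is new even for non-spherical sets. In particular, after rescaling $X$, the same $m$ works for progressions with any prescribed common difference. For spherical $X$ the proof relies on the classification in~\cite{OAI}, stated below as Theorem~\ref{thm:class}. For non-spherical $X$ it is self-contained.
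\end{rmk}

The dependence on $s$ cannot be removed.

\begin{theorem}\label{thm:lower}
For every $r\ge1$ there is a non-spherical set $X$ with $8r$ points such that $\E^n\overset{r}{\to}X$ for all large $n$. Consequently, $\E^n\to(X,\ell_r)$ for all large $n$, although $X$ is not Ramsey.
\end{theorem}

In Section~\ref{sec:method} we describe the method and prove the lemmas behind it. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:remarks} lists some questions.

\section{Confining copies to spheres}\label{sec:method}
Our plan loosely resembles the rotation method of Cheng and Xu~\cite{CX}. They pass to a sphere swept out by rotations, show that the coloring is restricted there, and then apply a known Ramsey theorem on that sphere. We also use two steps, confinement and then a known theorem, but to forbid copies instead of forcing them. As in~\cite{EGMRSS,CW} and in the treatment of $\ell_3$ in~\cite{CX}, a copy is recorded by the squared distances of its points from the origin.

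We choose rotation-invariant sets $S_1,\ldots,S_N$, each of which meets every copy of $\ell_m$. They are so sparse that a copy of $X$ can be distributed among them only in a few degenerate ways. Inside each $S_i$ we color red one cell of a coloring that witnesses that $X$ is not Ramsey. The main observation is that this witness survives all the degenerate distributions, even when the cells are chosen independently for different $i$. We can therefore choose the cells at random, which makes the red set meet every copy of $\ell_m$.

We need two known facts. The first is an argument of Szlam~\cite{Szlam}, also used in~\cite{CFox}.

\begin{prop}\label{prop:Szlam}
If $\E^n\overset{r}{\to}X$, then $\E^n\to(X,\ell_r)$.
\end{prop}

\begin{proof}
Suppose there is no blue $\ell_r$, and fix a unit vector $\bs v$. Label each $\bs x$ with some $t\in[r]$ for which $\bs x+t\bs v$ is red. A copy of $X$ with constant label $t$ becomes red after translation by $t\bs v$.
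\end{proof}

For the second, let $X=\{\bs a_1,\ldots,\bs a_s\}$ affinely span $\E^d$, where $s\ge2$. Let $F\subseteq\R$ be the field generated by the coordinates of $X$, and put $\bs p_j=(1,\bs a_j)=(p_{j0},\ldots,p_{jd})$. All tensor products are taken over $\Q$, and $\mu:\R\otimes\R\to\R$ is the multiplication map $\mu(x\otimes y)=xy$. For a matrix $P=(P_{\alpha\beta})_{0\le\alpha,\beta\le d}$ over the ring $\R\otimes\R$, define
\[
L(P)=\Big(\sum_{\alpha,\beta=0}^d(p_{j\alpha}\otimes p_{j\beta})P_{\alpha\beta}\Big)_{j\in[s]}\in(\R\otimes\R)^s .
\]
Call $P$ \emph{normalized} if $\mu(P_{\alpha\beta})=\delta_{\alpha\beta}$ for all $1\le\alpha,\beta\le d$.

\begin{theorem}[\cite{OAI}]\label{thm:class}
The set $X$ is Ramsey if and only if there is a normalized matrix $P$ with entries in $F\otimes F$ such that $L(P)=0$.
\end{theorem}

Only the ``if'' direction will be used.

\subsection{An obstruction that respects flat subsets}
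Keep the notation above. Every labeled copy of $X$ in $\E^n$ has the form
\begin{equation}\label{eq:copy}
\bs b_j=\bs b+U\bs a_j\quad(j\in[s]),\qquad\text{where } U^{\mathsf T}U \text{ is the $d\times d$ identity matrix.}
\end{equation}
Call $I\subseteq[s]$ \emph{flat} if some affine function on $\E^d$ takes the value $1$ at $\bs a_j$ for $j\in I$, and the value $0$ at $\bs a_j$ for $j\notin I$. The sets $\varnothing$ and $[s]$ are flat. An \emph{affine dependency} of $X$ is a vector $\bs\lambda\in\R^s$ with $\sum_j\lambda_j\bs p_j=\bs 0$. The restrictions of affine functions to $X$ form the orthogonal complement of the space of affine dependencies. Hence $I$ is flat if and only if $\sum_{j\in I}\lambda_j=0$ for every affine dependency $\bs\lambda$.

\begin{lemma}\label{lem:radial}
There are $\bs\lambda\in\R^s$ and $\kappa\in\R$ such that $\sum_j\lambda_j|\bs b_j|^2=\kappa$ for every labeled copy of $X$, and $\sum_{j\in I}\lambda_j\ne0$ for every $I$ that is not flat.
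\end{lemma}

\begin{proof}
For each non-flat $I$, the equation $\sum_{j\in I}\lambda_j=0$ defines a proper subspace of the space of affine dependencies. Choose a dependency $\bs\lambda$ outside these finitely many subspaces. By~\eqref{eq:copy}, the difference $|\bs b_j|^2-|\bs a_j|^2$ is an affine function of $\bs a_j$. So we may take $\kappa=\sum_j\lambda_j|\bs a_j|^2$.
\end{proof}

The functions in the next lemma are the obstruction behind the ``only if'' direction of Theorem~\ref{thm:class}. We give the construction because we need property (2) for all flat sets, and not only for $I=[s]$.

\begin{lemma}\label{lem:obstruction}
If $X$ is not Ramsey, then for every $n$ there are functions $f_1,\ldots,f_s:\E^n\to\R$ with the following properties.
\begin{itemize}
\item[\textup{(1)}] $\sum_jf_j(\bs b_j)=\frac12$ for every labeled copy of $X$.
\item[\textup{(2)}] $\sum_{j\in I}f_j$ vanishes identically for every flat $I$.
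\item[\textup{(3)}] For all $j$ and all $\bs x,\bs v\in\E^n$, the function $t\mapsto f_j(\bs x+t\bs v)$ on $\Z$ is a real polynomial of degree at most two.
\end{itemize}
\end{lemma}

\begin{proof}
If $X$ is not spherical, then $(|\bs a_j|^2)_j$ is not the restriction of an affine function. So some affine dependency $\bs\nu$ has $\sum_j\nu_j|\bs a_j|^2=\frac12$, and $f_j(\bs x)=\nu_j|\bs x|^2$ works. The rest of the proof treats arbitrary $X$.

We first check that no normalized $P$ over $\R\otimes\R$ satisfies $L(P)=0$. Take a basis $(u_\gamma)$ of $\R$ over $F$, and an $F$-linear map $\rho:\R\to F$ with $\rho(1)=1$. The elements $u_\gamma\otimes u_{\gamma'}$ form a basis of $\R\otimes\R$ as a module over $F\otimes F$. Define an $(F\otimes F)$-linear map $\pi:\R\otimes\R\to F\otimes F$ by
\[
\pi(u_\gamma\otimes u_{\gamma'})=\rho(u_\gamma u_{\gamma'})\otimes1 .
\]
Then $\mu\circ\pi=\rho\circ\mu$. Applying $\pi$ entrywise thus turns a normalized solution of $L(P)=0$ into a normalized solution over $F\otimes F$. By Theorem~\ref{thm:class}, no such solution exists.

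Let $\mathcal P_0$ be the $\Q$-vector space of matrices with $\mu(P_{\alpha\beta})=0$ for all $1\le\alpha,\beta\le d$. The normalized matrices form a coset $P_1+\mathcal P_0$, and we have just shown that $L(P_1)\notin L(\mathcal P_0)$. Hence there is a $\Q$-linear map $\Phi:(\R\otimes\R)^s\to\Q$ that vanishes on $L(\mathcal P_0)$ and has $\Phi(L(P_1))=\frac12$. Write $\Phi(w_1,\ldots,w_s)=\sum_j\Phi_j(w_j)$, and set
\[
q(\bs x)=\sum_{k=1}^nx_k\otimes x_k,\qquad f_j(\bs x)=\Phi_j(q(\bs x)).
\]

For (1), write~\eqref{eq:copy} as $\bs b_j=M\bs p_j$, where $M=(\bs b\mid U)$, and put $P_{\alpha\beta}=\sum_kM_{k\alpha}\otimes M_{k\beta}$. This matrix is normalized, and $L(P)=(q(\bs b_j))_j$. Therefore $\sum_jf_j(\bs b_j)=\Phi(L(P))=\frac12$.

For (2), choose reals $c_0,\ldots,c_d$ such that $\sum_\alpha c_\alpha p_{j\alpha}$ is $1$ for $j\in I$ and $0$ otherwise. Given $w\in\R\otimes\R$, put $P_{\alpha0}=(c_\alpha\otimes1)w$ for $0\le\alpha\le d$, and let all other entries be zero. Then $P\in\mathcal P_0$. The $j$-th coordinate of $L(P)$ is $w$ for $j\in I$ and $0$ otherwise. Hence $\sum_{j\in I}\Phi_j(w)=0$ for every $w$.

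Finally, for integers $t$ we have $q(\bs x+t\bs v)=q(\bs x)+t\sum_k(x_k\otimes v_k+v_k\otimes x_k)+t^2q(\bs v)$. This gives (3).
\end{proof}

\subsection{Choosing the spheres}
Fix $\bs\lambda$ and $\kappa$ as in Lemma~\ref{lem:radial}. The following lemma is the confinement step.

\begin{lemma}\label{lem:confine}
Let $N\ge1$ be an integer, let $\eta=1/(8sN^s)$, and let $\tau\in\R$. There are reals $\sigma_1,\ldots,\sigma_N$ such that the sets
\[
S_i=\big\{\bs x\in\E^n:\ \|(\tau|\bs x|^2-\sigma_i)\bs\lambda\|\le2\eta\big\}\qquad(i\in[N])
\]
have the following property. If $\iota:[s]\to[N]$ is a map and a labeled copy of $X$ satisfies $\bs b_j\in S_{\iota(j)}$ for all $j$, then every fiber $\iota^{-1}(i)$ is flat.
\end{lemma}

\begin{proof}
For such a copy, $\|\lambda_j(\tau|\bs b_j|^2-\sigma_{\iota(j)})\|\le2\eta$ for each $j$. Summing over $j$ gives
\begin{equation}\label{eq:bad}
\Big\|\tau\kappa-\sum_{j=1}^s\lambda_j\sigma_{\iota(j)}\Big\|\le2s\eta .
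\end{equation}
Choose $\sigma_1,\ldots,\sigma_N$ independently and uniformly in $[0,T]$. If $\iota^{-1}(i)$ is not flat, then the coefficient of $\sigma_i$ in~\eqref{eq:bad} is nonzero. Conditioning on the other variables, we see that~\eqref{eq:bad} has probability at most $4s\eta+o(1)$ as $T\to\infty$. There are $N^s$ maps $\iota$, and $4s\eta N^s=\frac12$. So for large $T$, some choice makes~\eqref{eq:bad} fail for every $\iota$ that has a non-flat fiber.
\end{proof}

Next we choose $\tau$ so that each $S_i$ meets every long line. Equidistribution of quadratic sequences is also the tool in~\cite{CFu}. By averaging over $\tau$, we obtain a bound that does not depend on the arithmetic of $\bs\lambda$.

\begin{lemma}\label{lem:hit}
Let $s\ge3$, $\bs\lambda\in\R^s$ and $0<\eta\le s^{-2}$, and let $m\ge\eta^{-20s}$ be an integer. There is a $\tau\in\R$ such that for all $b,c\in\R$, some $t\in[m]$ satisfies
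\[
\|(\tau t^2+bt+c)\bs\lambda\|\le\eta .
\]
\end{lemma}

\begin{proof}
Put $H=\lceil\eta^{-3}\rceil$, so that $2H+1\le\eta^{-4}$, and expand
\[
\Gamma(\bs z)=\prod_{j=1}^s\cos^{2H}(\pi z_j)=\sum_{\bs h\in\{-H,\ldots,H\}^s}w_{\bs h}\,e(\bs h\cdot\bs z).
\]
By the binomial theorem, the $w_{\bs h}$ are nonnegative, their sum is $1$, and $w_{\bs 0}$ is the largest. Hence $w_{\bs 0}\ge\eta^{4s}$. Since $\cos x\le\exp(-x^2/2)$ for $|x|\le\pi/2$, we have
\begin{equation}\label{eq:small}
\Gamma(\bs z)\le\exp(-\pi^2/\eta)<\tfrac12\eta^{4s}\qquad\text{whenever }\|\bs z\|>\eta .
\end{equation}
The last inequality holds because $s$ and $\ln(1/\eta)$ are both at most $\eta^{-1/2}$.

The function
\[
W(\alpha)=\max_{\beta\in\R}\Big|\frac1m\sum_{t=1}^me(\alpha t^2+\beta t)\Big|
\]
is continuous and has period $1$. Expanding the square and summing geometric series gives Weyl's bound
\[
W(\alpha)^2\le\frac1{m^2}\sum_{|k|<m}\min\Big\{m,\frac1{2\|2k\alpha\|}\Big\}.
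\]
Each summand with $k\ne0$ has integral $1+\ln m$ over $[0,1]$. Thus $\int_0^1W^2\le(3+2\ln m)/m\le4m^{-1/2}$, and so $\int_0^1W\le2m^{-1/4}$.

If $\bs h\cdot\bs\lambda\ne0$, then the mean of $W(\tau\,\bs h\cdot\bs\lambda)$ over $\tau\in[0,T]$ tends to $\int_0^1W$ as $T\to\infty$. We can therefore fix a $\tau$ with
\[
\sum_{\bs h\cdot\bs\lambda\ne0}w_{\bs h}W(\tau\,\bs h\cdot\bs\lambda)\le3m^{-1/4}\le3\eta^{5s}\le\tfrac12\eta^{4s}.
\]
Now let $b,c\in\R$. When $\Gamma((\tau t^2+bt+c)\bs\lambda)$ is averaged over $t\in[m]$, each $\bs h$ with $\bs h\cdot\bs\lambda=0$ contributes exactly $w_{\bs h}$. The average is thus at least $w_{\bs 0}-\frac12\eta^{4s}\ge\frac12\eta^{4s}$. By~\eqref{eq:small}, some $t$ has the required property.
\end{proof}

\section{Non-Ramsey sets: Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
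Sets with at most two points are Ramsey, so $s\ge3$. We may assume that $X$ affinely spans $\E^d$. Put
\[
N=(8s)^{3s},\qquad \eta=\frac1{8sN^s}=(8s)^{-3s^2-1},\qquad m=\eta^{-20s}.
\]
Then $m\le(8s)^{64s^3}$, so it suffices to prove the theorem for this $m$. Fix $n$. Take $\bs\lambda$ from Lemma~\ref{lem:radial}, then $\tau$ from Lemma~\ref{lem:hit}, and then $\sigma_i$ and $S_i$ from Lemma~\ref{lem:confine}. Take $f_1,\ldots,f_s$ from Lemma~\ref{lem:obstruction}, and let $\bs f:\E^n\to\T^s$ be the map $(f_1,\ldots,f_s)$ reduced modulo $1$.

By Lemma~\ref{lem:obstruction}~(2), $\bs f$ takes values in
\[
G=\Big\{\bs z\in\T^s:\ \sum_{j\in I}z_j=0\text{ for every flat }I\Big\}.
\]
Divide $\T^s$ into $(8s)^s$ boxes of side $1/(8s)$, and pick a point of $G$ in each box that meets $G$. This gives a set $\Psi\subseteq G$ with $|\Psi|\le(8s)^s$, such that every point of $G$ is within $1/(8s)$ of $\Psi$.

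Given $\bs\psi_1,\ldots,\bs\psi_N\in\Psi$, color red the set
\[
R=\bigcup_{i=1}^N\Big\{\bs x\in S_i:\ \|\bs f(\bs x)-\bs\psi_i\|\le\frac1{4s}\Big\},
\]
and color all other points blue.

\begin{claim}\label{claim:red}
For every choice of $\bs\psi_1,\ldots,\bs\psi_N$, there is no red copy of $X$.
\end{claim}

\begin{poc}
Suppose that $\bs b_1,\ldots,\bs b_s$ is a red labeled copy. For each $j$, choose $\iota(j)$ such that $\bs b_j$ lies in the $\iota(j)$-th set of the union. By Lemma~\ref{lem:confine}, all fibers of $\iota$ are flat. Write $\psi_{i,j}$ for the $j$-th coordinate of $\bs\psi_i$. Since $\bs\psi_i\in G$, we have
\[
\sum_{j=1}^s\psi_{\iota(j),j}=\sum_{i=1}^N\ \sum_{j\in\iota^{-1}(i)}\psi_{i,j}=0\quad\text{in }\T .
\]
Lemma~\ref{lem:obstruction}~(1) now gives
\[
\frac12=\Big\|\sum_{j=1}^s\big(f_j(\bs b_j)-\psi_{\iota(j),j}\big)\Big\|\le s\cdot\frac1{4s}=\frac14,
\]
which is impossible.
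\end{poc}

\begin{claim}\label{claim:blue}
For some choice of $\bs\psi_1,\ldots,\bs\psi_N$, there is no blue copy of $\ell_m$.
\end{claim}

\begin{poc}
As in~\cite{CW}, we sort the lines into few types and take a union bound. By a \emph{line} we mean a pair $(\bs x,\bs v)$ with $|\bs v|=1$. It represents the points $\bs x+t\bs v$ with $t\in[m]$. Consider the map
\[
\Theta(\bs y)=\big(\tau|\bs y|^2\bs\lambda,\ \bs f(\bs y)\big)\in\T^{2s}.
\]
By Lemma~\ref{lem:obstruction}~(3), each coordinate of $\Theta(\bs x+t\bs v)$ is the reduction of a real polynomial in $t$ of degree at most two. So a line determines $6s$ coefficients.

Divide $\T$ into $J=3m^2/\eta$ equal intervals. The \emph{type} of a line records the interval containing each of its $6s$ coefficients. Two lines of the same type satisfy
\begin{equation}\label{eq:type}
\|\Theta(\bs x+t\bs v)-\Theta(\bs x'+t\bs v')\|\le\frac{1+t+t^2}{J}\le\eta\qquad(t\in[m]).
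\end{equation}
Since $J\le\eta^{-41s}$, the logarithm of the number of types is at most
\begin{equation}\label{eq:count}
6s\ln J\le246s^2(3s^2+1)\ln(8s)\le(8s)^5<(8s)^{2s}.
\end{equation}

Fix one representative $(\bs x,\bs v)$ of each type that occurs. For each $i\in[N]$, the expression $\tau|\bs x+t\bs v|^2-\sigma_i$ has the form $\tau t^2+bt+c$. By Lemma~\ref{lem:hit}, there is a $t_i\in[m]$ with
\[
\|(\tau|\bs x+t_i\bs v|^2-\sigma_i)\bs\lambda\|\le\eta .
\]
Choose $\bs\varphi_i\in\Psi$ with $\|\bs f(\bs x+t_i\bs v)-\bs\varphi_i\|\le1/(8s)$.

Now pick $\bs\psi_1,\ldots,\bs\psi_N$ independently and uniformly from $\Psi$. For a given representative, the probability that $\bs\psi_i\ne\bs\varphi_i$ for all $i$ is at most
\[
\big(1-(8s)^{-s}\big)^N\le\exp\big(-(8s)^{2s}\big).
\]
By~\eqref{eq:count}, there is a choice for which every representative has an index $i$ with $\bs\psi_i=\bs\varphi_i$.

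Let $(\bs x',\bs v')$ be any line, and take such an index $i$ for its representative. By~\eqref{eq:type}, the point $\bs y=\bs x'+t_i\bs v'$ lies in $S_i$, and
\[
\|\bs f(\bs y)-\bs\psi_i\|\le\frac1{8s}+\eta\le\frac1{4s}.
\]
Hence $\bs y$ is red.
\end{poc}

The two claims show that $\E^n\nrightarrow(X,\ell_m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Proposition~\ref{prop:Szlam} shows that (1) implies (2), and (3) is a special case of (2). By Theorem~\ref{thm:main}, (3) implies (1).
\end{proof}

\section{Long lines are needed: Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Here the passage to spheres is used to force a copy. Ramsey's theorem gives a structure on which the color depends only on the distance from the origin. We find a non-spherical component of $X$ there, and the remaining component is a Ramsey set. The latter step uses the following consequence of Theorem~\ref{thm:class}.

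\begin{lemma}\label{lem:algebraic}
Let $Y$ be a spherical set of at least two points that affinely spans $\E^d$. If its coordinates are algebraic, then $Y$ is Ramsey.
\end{lemma}

\begin{proof}
The coordinate field $F$ is a number field. By separability, there is a $w\in F\otimes F$ with $\mu(w)=1$ and $(a\otimes1)w=(1\otimes a)w$ for all $a\in F$. The sphere through $Y$ is determined by a linear system over $F$. So its equation can be written as $\sum_{\alpha,\beta}A_{\alpha\beta}p_\alpha p_\beta=0$, where $p_0=1$, $A_{\alpha\beta}\in F$, and $A_{\alpha\beta}=\delta_{\alpha\beta}$ for $\alpha,\beta\ge1$. The matrix $P_{\alpha\beta}=(A_{\alpha\beta}\otimes1)w$ is normalized and satisfies $L(P)=0$.
\end{proof}

Fix $r$, and put $s=8r$. The next claim is a weak form of a theorem of Schoen and Tacza{\l}a~\cite{ST}, which was conjectured by Fox and Kleitman~\cite{FK}.

\begin{claim}\label{claim:integers}
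There is an integer $A\ge1$ such that every $r$-coloring of $\{0,\ldots,A\}$ has a monochromatic solution of
\begin{equation}\label{eq:FK}
\sum_{g=1}^{2r}(u_g-v_g)=r!.
\end{equation}
\end{claim}

\begin{poc}
By compactness, it suffices to consider an $r$-coloring of all nonnegative integers. Let $S$ be a color class of upper density at least $1/r$, and let $D=S-S$. No $r+1$ translates of $S$ are pairwise disjoint, so among any $r+1$ integers there are two whose difference lies in $D$. In particular, $D$ meets $[r]$, and hence $r!$ is a sum of elements of $D$.

Take such a sum with the fewest terms. If it had at least $2r$ terms, then two of its partial sums of lengths $0,2,\ldots,2r$ would differ by an element of $D$. A block of at least two terms could then be replaced by one term. So there are fewer than $2r$ terms, and we pad the sum with zeros.
\end{poc}

Call a vector \emph{alternating of weight $a$} if its nonzero coordinates, read in order, are $a$ repetitions of $1,-1$. Such a vector is determined by its support, and its squared norm is $2a$.

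Let $0\le v\le u\le A$. Let $\bs w\in\Z^{3A}$ be the alternating vector supported on the first $2v$ coordinates. Split the next $3(u-v)$ coordinates into consecutive triples. Filling every triple with
\[
(1,-1,0),\qquad(0,1,-1),\qquad(1,0,-1),\qquad(0,0,0),
\]
respectively, turns $\bs w$ into alternating vectors $\bs y_1,\bs y_2,\bs y_3,\bs y_4$ of weights $u,u,u,v$. They satisfy
\[
\bs y_1+\bs y_2-\bs y_3-\bs y_4=\bs 0,\qquad |\bs y_1|^2+|\bs y_2|^2-|\bs y_3|^2-|\bs y_4|^2=2(u-v).
\]
When $u<v$, we get the same identities from the quadruple for $(v,u)$ by exchanging its first and last pairs.

Let $\bs\varepsilon\in\{\pm1\}^s$ consist of $2r$ repetitions of $1,1,-1,-1$. For each solution of~\eqref{eq:FK} in $\{0,\ldots,A\}$, concatenate the $2r$ quadruples belonging to the pairs $(u_g,v_g)$. We call the resulting sequence $C=(\bs c_1,\ldots,\bs c_s)$ a \emph{core}; its terms need not be distinct. There are finitely many cores, and each satisfies
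\begin{equation}\label{eq:core}
\sum_j\varepsilon_j=0,\qquad\sum_j\varepsilon_j\bs c_j=\bs 0,\qquad\sum_j\varepsilon_j|\bs c_j|^2=2\cdot r!.
\end{equation}

\begin{claim}\label{claim:split}
There is a non-spherical set $X=\{\bs x_1,\ldots,\bs x_s\}$ of $s$ points with the following property. For every core $C$, there is a Ramsey set $Z_C=\{\bs z_1,\ldots,\bs z_s\}$ such that
\[
|\bs x_j-\bs x_k|^2=|\bs c_j-\bs c_k|^2+|\bs z_j-\bs z_k|^2\qquad(j,k\in[s]).
\]
\end{claim}

\begin{poc}
Let $V=\{\bs\xi\in\R^s:\sum_j\xi_j=0\}$, and let $\bs e_1,\ldots,\bs e_s$ be the standard basis of $\R^s$. A sequence $Y=(\bs y_1,\ldots,\bs y_s)$ defines the form $Q_Y(\bs\xi)=|\sum_j\xi_j\bs y_j|^2$ on $V$. Its kernel is the space of affine dependencies of $Y$, and $Q_Y(\bs e_j-\bs e_k)=|\bs y_j-\bs y_k|^2$. Every positive semidefinite form on $V$ arises in this way.

Put $\bs b_j=\bs e_j-\varepsilon_j\bs\varepsilon/s$ and $B=(\bs b_1,\ldots,\bs b_s)$. These vectors have equal norms, and $Q_B$ has kernel $\R\bs\varepsilon$. By~\eqref{eq:core}, the kernel of every $Q_C$ contains $\bs\varepsilon$. Fix one core $C^0=(\bs c^0_j)_j$. Choose an integer $M$ so large that, for every core $C$, the form $M^2Q_B+Q_{C^0}-Q_C$ is positive definite on $V/\R\bs\varepsilon$.

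Let $\bs x_j=(M\bs b_j,\bs c_j^0)$. These points are distinct, and they satisfy~\eqref{eq:core} in place of the $\bs c_j$. Hence $\sum_j\varepsilon_j|\bs x_j-\bs o|^2=2\cdot r!\ne0$ for every point $\bs o$, so $X$ is not spherical.

For a core $C$, the form $Q_X-Q_C$ is rational and positive semidefinite, with kernel $\R\bs\varepsilon$. It therefore equals $Q_{Z_C}$ for a sequence $Z_C$ of distinct points that affinely span $\E^{s-2}$ and have algebraic coordinates. This gives the required distances. Moreover,
\[
\sum_j\varepsilon_j|\bs z_j|^2=\sum_j\varepsilon_j|\bs z_j-\bs z_1|^2=\sum_j\varepsilon_j\big(|\bs x_j-\bs x_1|^2-|\bs c_j-\bs c_1|^2\big)=0.
\]
All affine dependencies of $Z_C$ are multiples of $\bs\varepsilon$, so $|\bs z_j|^2$ is an affine function of $\bs z_j$. Thus $Z_C$ is spherical, and it is Ramsey by Lemma~\ref{lem:algebraic}.
\end{poc}

We now show that $\E^n\overset{r}{\to}X$ for large $n$. Let $\Omega$ be the finite set of alternating vectors of weight at most $A$ in $\E^{n_1}$. By Ramsey's theorem, applied to supports of sizes $2,4,\ldots,2A$, we can choose $n_1$ with the following property. For every $r$-coloring of $\Omega$, there are $3A$ coordinates such that the color of a vector of $\Omega$ supported on them depends only on its weight.

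The Cartesian product $Z$ of all the sets $Z_C$ is Ramsey by the product theorem of~\cite{EGMRSS}. Choose $n_2$ such that every coloring of $\E^{n_2}$ with $r^{|\Omega|}$ colors has a monochromatic copy of $Z$.

Let $\chi$ be an $r$-coloring of $\E^{n_1}\times\E^{n_2}$. Color each $\bs y\in\E^{n_2}$ by the tuple $(\chi(\bs\omega,\bs y))_{\bs\omega\in\Omega}$, and take a monochromatic copy $Z'$ of $Z$. On $\Omega\times Z'$, the color $\chi(\bs\omega,\bs y)$ depends only on $\bs\omega$. After restricting to suitable $3A$ coordinates, it depends only on the weight of $\bs\omega$.

Claim~\ref{claim:integers} now gives a monochromatic core $C$ supported on these coordinates. The set $Z'$ contains a labeled copy $\bs z_1',\ldots,\bs z_s'$ of $Z_C$. By Claim~\ref{claim:split}, the points $(\bs c_j,\bs z_j')$ form a monochromatic copy of $X$.

The second assertion of Theorem~\ref{thm:lower} follows from Proposition~\ref{prop:Szlam} and the fact that Ramsey sets are spherical.\qed

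\section{Concluding remarks}\label{sec:remarks}
We have shown that the Ramsey property is equivalent to a single two-color statement about a line, whose length depends only on the number of points. Several questions remain.
\begin{itemize}
\item Let $m(s)$ be the least $m$ such that $\E^n\nrightarrow(X,\ell_m)$ for all $n$ and all non-Ramsey sets $X$ with at most $s$ points. Theorems~\ref{thm:main} and~\ref{thm:lower} give
\[
\lfloor s/8\rfloor<m(s)\le(8s)^{64s^3}\qquad(s\ge3).
\]
We have not optimized either bound. Is $m(s)$ bounded by a polynomial?

\item For $\ell_3$, explicit colorings~\cite{FT,CMY} give far shorter lines than random ones. It would be interesting to find an explicit coloring, with a small value of $m$, for the heptagon of~\cite{Pal}.

\item For spherical sets, our proof needs the algebraic form of the obstruction in Lemma~\ref{lem:obstruction}. Can one construct the red set directly from an arbitrary finite coloring with no monochromatic copy of $X$?

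\item Which other sequences of finite sets can replace $(\ell_m)_{m\ge1}$ in Corollary~\ref{cor:main}~(2)? A natural first case is the sequence of grids $\{0,1,2\}^k$.
\end{itemize}

\end{document}
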